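# The Exact Threshold for Efficient Nash Computation in Games with Bounded Influence

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well Nash equilibria of summarization games can be approximated efficiently. For influence $\tau$ and payoff derivatives bounded by $\rho$, Kearns and Mansour obtained error $3\tau\rho+\epsilon$. We obtain error $\tau\rho+\epsilon$ in time nearly linear in the number of players, with only one player randomizing. The constant 1 is optimal: any smaller constant is PPAD-hard, and requires superpolynomially many queries. For pure strategies the optimal constant is 2.

## 1 INTRODUCTION

In a *summarization game*, the joint play of a large population is condensed into one real number, and each payoff depends only on this number and the player's own action. Suppose no player can move the summary by more than $\tau$, and the payoff functions have derivatives bounded by $\rho$. The main theorem of Kearns and Mansour [2002] computes a pure $(3\tau\rho+\epsilon)$-Nash equilibrium of any such two-action game in polynomial time. The term $\epsilon$ can be reduced by running longer, but the term $3\tau\rho$ cannot. Since mixed equilibria with no error always exist, one may ask how much of this term is needed.

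We show that the answer is exactly $\tau\rho$. For every fixed $\delta>0$, a $(1+\delta)\tau\rho$-Nash equilibrium of an $n$-player game with $m$ actions per player can be computed in time $O(nm\log n)$. In contrast, computing a $(1-\delta)\tau\rho$-Nash equilibrium is PPAD-hard even with two actions. In the black-box model of Kearns and Mansour it takes $2^{n^{\Omega(1)}}$ steps, with no complexity assumption. We also settle the pure case. A pure $(2+\delta)\tau\rho$-Nash equilibrium can be computed in the same time, while a pure $(2-\delta)\tau\rho$-Nash equilibrium need not exist, even in weighted voting.

The threshold has a simple explanation. Above $\tau\rho$, one randomizing player suffices. The summary then stays in a short interval, and its mean tells the others all they need to know. Below $\tau\rho$, a game can force many players to randomize. The summary then spreads out, and different parts of its range can carry different coordinates of a high-dimensional fixed point problem.

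## 2 RELATED WORK

Our algorithms build on Kearns and Mansour [2002]. From them we take the idea of responding to a conjectured value of the summary, and of walking between two response vectors one player at a time. Bisection was used for two-action Lipschitz anonymous games by Goldberg and Turchetta [2017]. Our pure upper bound needs only these ideas and careful accounting. What is new there is the matching lower bound, and the constant 1 requires a different rule for choosing responses.

Later work has extended the model in other directions. Cummings et al. [2015] give a private version of the one-dimensional algorithm, and treat linear summaries in several dimensions. Babichenko [2018] gives best-reply dynamics that reach approximate equilibria of aggregative games in quasi-linear time. Azrieli and Shmaya [2013] prove that pure approximate equilibria exist in general games of small influence, with an error that would here be $O(\tau\rho\sqrt{n\log(nm)})$. Approximation schemes are known for anonymous games (Daskalakis and Papadimitriou [2015]). To our knowledge, no earlier work identifies the optimal constant for summarization games, pure or mixed.

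Hardness is known for some games that can be written in summarization form. Two-action anonymous games are PPAD-hard at exponentially small error (Liu [2026]). Two-team zero-sum games, whose payoffs are plus or minus one common function, are PPAD-hard at inverse polynomial error (Bernasconi et al. [2026]). These results do not locate the onset of hardness relative to $\tau\rho$. Our reduction borrows two ideas. Replacing a variable by the average of a population appears in Azrieli and Shmaya [2013], and in the hardness result of Goldberg and Katzman [2022] for Lipschitz games. Reading many variables from the distribution of aggregate counts appears, with a different mechanism, in Chen et al. [2015].

## 3 DEFINITIONS AND NOTATION

There are $n$ players, each with at most $m$ actions. For a joint action $\vec x$, we write $\vec x[i:a]$ for the result of changing the action of player $i$ to $a$. A *$(\tau,\rho)$-summarization game*, where $\tau,\rho>0$, has two components.

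- A *summarization function* $\mathcal S$ maps joint actions to $[0,1]$. Its *influence* is at most $\tau$, meaning that $|\mathcal S(\vec x[i:a])-\mathcal S(\vec x[i:b])|\le\tau$ for all $\vec x,i,a,b$.
- Each player $i$ has a $\rho$-Lipschitz *payoff function* $\mathcal F^i_a:[0,1]\to[0,1]$ for each action $a$. The payoff to $i$ at $\vec x$ is $\mathcal F^i_{x_i}(\mathcal S(\vec x))$.

Our algorithms need only the Lipschitz condition. The payoff functions in our lower bounds are continuously differentiable.

In a mixed strategy the players randomize independently. The *regret* of a player is the largest gain in expected payoff available from a unilateral deviation. An *$\epsilon$-Nash equilibrium* is a mixed strategy in which every regret is at most $\epsilon$. Algorithms are given $\tau$ and $\rho$. As in Kearns and Mansour [2002], an evaluation of $\mathcal S$ or of a payoff function costs unit time.

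It is convenient to change units. For the upper bounds, extend each payoff function to $\mathbb R$ by making it constant on either side of $[0,1]$, and put
$$S=\mathcal S/\tau,\qquad F^i_a(s)=\mathcal F^i_a(\tau s)/(\tau\rho).$$
Then $S$ has influence at most 1, each $F^i_a$ is 1-Lipschitz, and regret is measured in multiples of $\tau\rho$.

For the lower bounds we go the other way. Suppose $S$ has influence at most $\sigma$ and takes values in $[s_0,s_0+R]$. Suppose each $F^i_a$ is 1-Lipschitz and bounded in absolute value by $R$ on that interval. Then
$$\mathcal S=\frac{S-s_0}{R},\qquad \mathcal F^i_a(s)=\frac12+\frac{F^i_a(s_0+Rs)}{2R}\tag{1}$$
is a summarization game with $\tau=\sigma/R$ and $\rho=1/2$. A regret of $r$ becomes a regret of $(r/\sigma)\tau\rho$.

## 4 COMPUTING EQUILIBRIA

Our first main result is the following.

**Theorem 1** *Given $\delta\in(0,1]$ and any $(\tau,\rho)$-summarization game, the deterministic algorithm **WindowNash** outputs a $(1+\delta)\tau\rho$-Nash equilibrium in time $O(nm\,\delta^{-1}\log(2n/\delta))$. At most one player randomizes, and that player uses at most two actions.*

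We may assume $\tau\le1$. Taking $\delta=\min\{1,\epsilon/(\tau\rho)\}$ therefore gives error $\tau\rho+\epsilon$ in time polynomial in $n$, $m$, $\rho$ and $1/\epsilon$. Nothing is assumed about $\mathcal S$ beyond its influence. By compactness, the theorem also implies that a $\tau\rho$-Nash equilibrium with at most one randomizing player always exists.

We work in the units of Section 3, so the goal is regret $1+\delta$. The first step is a search that applies to any way of scoring actions. Suppose each action $a$ of each player $i$ has a 1-Lipschitz *score* $H^i_a:\mathbb R\to\mathbb R$. Given $\eta\in(0,1]$, call $a$ *favored at $z$* if $H^i_a(z)\ge H^i_b(z)-2\eta$ for every action $b$.

**Lemma 2** *In $O(nm\log(2n/\eta))$ steps, counting an evaluation of a score as one step, we can find a number $z$, a player $j$, and joint actions $\vec y,\vec y\,'$ such that:*

1. *$\vec y$ and $\vec y\,'$ agree except possibly at player $j$;*
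2. *$S(\vec y)\ge z\ge S(\vec y\,')$;*
3. *every action in $\vec y$ and in $\vec y\,'$ is favored at $z$.*

**Proof:** Let $\mathrm{BR}(u)$ be the joint action in which every player maximizes the score at $u$, with ties broken in a fixed order. Evaluate $S$ at any joint action, and let $l$ and $r$ be this value minus and plus $n$. All values of $S$ lie in $[l,r]$, so
$$S(\mathrm{BR}(l))\ge l,\qquad S(\mathrm{BR}(r))\le r.$$
These inequalities are preserved by bisection: the midpoint $u$ replaces $l$ if $S(\mathrm{BR}(u))\ge u$, and replaces $r$ otherwise. After $\lceil\log_2(2n/\eta)\rceil$ rounds we have $r-l\le\eta$. Since scores are 1-Lipschitz, every action in $\mathrm{BR}(l)$ or $\mathrm{BR}(r)$ is then favored at every point of $[l,r]$.

If $S(\mathrm{BR}(l))\le r$, take $\vec y=\vec y\,'=\mathrm{BR}(l)$, $z=S(\vec y)$, and any $j$. Otherwise take $z=r$. Let $\vec x^{\,t}$ follow $\mathrm{BR}(r)$ on the first $t$ players and $\mathrm{BR}(l)$ on the rest. Then $S(\vec x^{\,0})>z\ge S(\vec x^{\,n})$, so binary search finds $j$ with $S(\vec x^{\,j-1})>z\ge S(\vec x^{\,j})$. Take $\vec y=\vec x^{\,j-1}$ and $\vec y\,'=\vec x^{\,j}$. □

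We will let player $j$ randomize so that the summary has mean exactly $z$. The other players must then be content with a distribution that was unknown when their actions were chosen. The next lemma is the key to doing this with no loss in the constant.

**Lemma 3** *Let $X$ be a random variable taking values in some interval of length 1, and suppose $\mathbf E X\in[u,u+1]$. Then for every 1-Lipschitz $F$,*
$$\left|\mathbf E F(X)-\int_u^{u+1}F(s)\,ds\right|\le\frac12.$$

**Proof:** We may take $u=0$. Let $\mu=\mathbf EX\in[0,1]$, and let $Q$ be the quantile function of $X$ on $(0,1)$. It is nondecreasing, any two of its values differ by at most 1, and $\int_0^1Q=\mu$. Splitting this integral at $t$ gives
$$t(Q(t)-1)+(1-t)Q(t)\;\le\;\mu\;\le\;tQ(t)+(1-t)(Q(t)+1).$$
Hence $e(t)=\mu+t-Q(t)$ lies in $[0,1]$. Also $\int_0^1e=1/2$. Now
$$|Q(t)-t|=|\mu(1-e(t))-(1-\mu)e(t)|\le\mu(1-e(t))+(1-\mu)e(t),$$
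and the right side has integral $1/2$. The quantity to be bounded is $|\int_0^1(F(Q(t))-F(t))\,dt|$, which is at most $\int_0^1|Q(t)-t|\,dt$. □

This suggests scoring an action by the better of its average payoffs over the two unit windows that meet at $z$. Let $k=\lceil1/\delta\rceil$ and define
$$W^i_a(u)=\frac1k\sum_{q=1}^kF^i_a\!\left(u+\frac{q-1/2}{k}\right),\qquad H^i_a(z)=\max\{W^i_a(z-1),\,W^i_a(z)\}.\tag{2}$$
These scores are 1-Lipschitz, and each takes $O(k)$ time to evaluate. Put $\kappa=\frac12+\frac1{4k}$ and $\eta=\delta/4$, so that
$$2\kappa+2\eta\le1+\delta.\tag{3}$$

**Lemma 4** *Let $X$ take values in an interval of length 1.*

*(a) If $\mathbf EX=z$, then $\mathbf EF^i_a(X)\ge H^i_a(z)-\kappa$.*

*(b) If $|\mathbf EX-z|\le1$, then $\mathbf EF^i_a(X)\le H^i_a(z)+\kappa$.*

**Proof:** The midpoint sum $W^i_a(u)$ is within $1/(4k)$ of $\int_u^{u+1}F^i_a$. By Lemma 3, it is therefore within $\kappa$ of $\mathbf EF^i_a(X)$ whenever $\mathbf EX\in[u,u+1]$. In case (a) this holds for both $u=z-1$ and $u=z$. In case (b) it holds for at least one of them. □

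We now define the equilibrium. Apply Lemma 2 with the scores (2). Every player $i\ne j$ plays $y_i$. For each action $c$ of player $j$, write $s_c=S(\vec y[j:c])$. Let $b$ maximize $F^j_c(s_c)$ over $c$, so that $b$ is a true best response for $j$.

Take $a=y_j$ if $s_b\le z$, and $a=y'_j$ otherwise. In both cases $a$ is favored at $z$, and $z$ lies between $s_a$ and $s_b$. Choose $t\in[0,1]$ with
$$(1-t)s_a+ts_b=z.$$
Player $j$ plays $b$ with probability $t$, and $a$ otherwise. Let $\vec x$ be the resulting random joint action.

**Lemma 5** *Every player $i\ne j$ has regret at most $1+\delta$.*

**Proof:** Let $c$ be any action of $i$, and put $X=S(\vec x)$ and $X'=S(\vec x[i:c])$. Only player $j$ randomizes, so each of $X$ and $X'$ takes values in an interval of length 1. We have $\mathbf EX=z$ and $|X'-X|\le1$, so $|\mathbf EX'-z|\le1$. We use Lemma 4(b), then the fact that $y_i$ is favored, then Lemma 4(a):
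$$\mathbf EF^i_c(X')\le H^i_c(z)+\kappa\le H^i_{y_i}(z)+\kappa+2\eta\le\mathbf EF^i_{y_i}(X)+2\kappa+2\eta.$$
The claim follows from (3). □

The action $b$ need not be favored, but this does no harm to the player who uses it.

**Lemma 6** *Player $j$ has regret at most $1+\delta$.*

**Proof:** We have $|s_b-z|\le1$ and $|s_a-z|=t|s_a-s_b|\le t$. Apply Lemma 4(b) to the constant $s_b$, and Lemma 4(a) to the constant $z$:
$$F^j_b(s_b)\le H^j_b(z)+\kappa\le H^j_a(z)+\kappa+2\eta\le F^j_a(z)+2\kappa+2\eta\le F^j_a(s_a)+t+1+\delta.$$
Since $b$ is a best response, the regret of $j$ is
$$(1-t)\big(F^j_b(s_b)-F^j_a(s_a)\big)\le(1-t)(1+t+\delta)\le1+\delta.\qquad\square$$

The search takes time $O(nmk\log(2n/\delta))$, and finding $b$ takes $O(m)$ further evaluations. This completes the proof of Theorem 1. Figure 1 collects the steps.

---

**Algorithm WindowNash**

**Inputs:** A $(\tau,\rho)$-summarization game and $\delta\in(0,1]$.

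**Output:** A $(1+\delta)\tau\rho$-Nash equilibrium.

1. Rescale so that $\tau=\rho=1$. Set $k\leftarrow\lceil1/\delta\rceil$ and $\eta\leftarrow\delta/4$.
2. Run the search of Lemma 2 with the scores (2), obtaining $z,j,\vec y,\vec y\,'$.
3. Compute $s_c=S(\vec y[j:c])$ for each action $c$ of $j$, and let $b$ maximize $F^j_c(s_c)$.
4. If $s_b\le z$, set $a\leftarrow y_j$. Otherwise set $a\leftarrow y'_j$.
5. Output the strategy in which each $i\ne j$ plays $y_i$, and $j$ mixes $a$ and $b$ so that the summary has mean $z$.

---

Figure 1: Algorithm **WindowNash**.

## 5 PURE EQUILIBRIA

If nobody may randomize, the optimal constant doubles.

**Theorem 7** *Given $\delta\in(0,1]$ and any $(\tau,\rho)$-summarization game, a pure $(2+\delta)\tau\rho$-Nash equilibrium can be computed in time $O(nm\log(2n/\delta))$. In particular, a pure $2\tau\rho$-Nash equilibrium always exists.*

**Proof:** Apply Lemma 2 with $H^i_a=F^i_a$ and $\eta=\delta/2$. One of $\vec y,\vec y\,'$, call it $\vec x$, satisfies $|S(\vec x)-z|\le1/2$. For any player $i$ and action $c$,
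$$F^i_c(S(\vec x[i:c]))\le F^i_c(z)+\tfrac32\le F^i_{x_i}(z)+\tfrac32+\delta\le F^i_{x_i}(S(\vec x))+2+\delta.$$
There are finitely many joint actions, so letting $\delta\to0$ gives the last claim. □

The matching lower bound holds for weighted voting with only two distinct weights.

**Theorem 8** *For every odd $n\ge3$ there is an $n$-player, two-action $(\tau,\rho)$-summarization game, with a linear summarization function and affine payoff functions, in which every joint action leaves some player with regret at least*
$$\left(2-\frac8{n+3}\right)\tau\rho.$$

**Proof:** Write $n=2k+1$ and $\gamma=2/k$. There are $k$ *heavy* players, numbered $1,\dots,k$, and $k+1$ *light* players. If $h$ heavy and $\ell$ light players play 1, the summary is
$$S=(1+\gamma)h-\ell+\tfrac12=\gamma h+d,\qquad\text{where } d=h-\ell+\tfrac12.$$
Heavy player $i$ has threshold $\theta=\gamma(i-\frac12)$, and each light player has threshold $\theta=1$. A player with threshold $\theta$ has payoff functions $F_1(s)=s-\theta$ and $F_0(s)=\theta-s$. Thus a switch that moves the summary from $s$ to $s'$ gains $s+s'-2\theta$ if it is from 0 to 1, and $2\theta-s-s'$ if it is from 1 to 0.

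Fix a joint action with summary $s$. Since $d$ is half an odd integer, one of four cases applies.

- *$d\ge\frac12$ and $h<k$.* Some heavy player $i\le h+1$ plays 0. Switching gains $2s+1+\gamma-\gamma(2i-1)$, which is at least 2 because $s\ge\gamma h+\frac12$.
- *$d\le-\frac12$ and $h>0$.* Some heavy player $i\ge h$ plays 1. Switching gains $\gamma(2i-1)-2s+1+\gamma$, which is at least 2 because $s\le\gamma h-\frac12$.
- *$d\ge\frac12$ and $h=k$.* Then $\ell\le k$ and $s\ge\frac52$. Some light player plays 0, and switching gains $2s-3\ge2$.
- *$d\le-\frac12$ and $h=0$.* Then $\ell\ge1$ and $s\le-\frac12$. Some light player plays 1, and switching gains $1-2s\ge2$.

So some regret is always at least 2, while the influence is $\sigma=1+\gamma$. Apply (1) with $s_0=-k-\frac12$ and $R=2k+3$, and note that $2/\sigma=2-8/(n+3)$. After exchanging the names of each light player's two actions, $\mathcal S(\vec x)=\sum_iw_ix_i$ with positive weights summing to 1. □

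## 6 HARDNESS BELOW THE THRESHOLD

We now show that the constant in Theorem 1 cannot be lowered, however many players are allowed to randomize.

We reduce from the following problem. Given $f:[0,1]^N\to[0,1]^N$ that is $\lambda$-Lipschitz in the maximum norm, find an *$\epsilon_0$-fixed point*, that is, a point $w$ with $\|f(w)-w\|_\infty\le\epsilon_0$. Here $\lambda\ge1$ and $\epsilon_0\in(0,1)$ are constants. We use two known results.

**(A)** For $\lambda=79$ and $\epsilon_0=1/88$, a randomized algorithm that finds an $\epsilon_0$-fixed point with probability at least $1/2$ needs $2^{\Omega(N)}$ evaluations of $f$. This is due to Babichenko [2016], extending Hirsch et al. [1989].

**(B)** For some constant $\epsilon_0>0$, it is PPAD-hard to find an $\epsilon_0$-Nash equilibrium of a two-action polymatrix game with payoffs in $[0,1]$ (Rubinstein [2018]).

Result (B) implies that the fixed point problem is PPAD-hard for $\lambda=3$ and an explicitly given $f$. To see this, let $w$ list the probabilities of action 1 in the polymatrix game, and let $D_k(w)\in[-1,1]$ be the advantage of action 1 for player $k$. The function $D_k$ is affine, and hence 2-Lipschitz. Let $f_k(w)$ be $w_k+D_k(w)$ truncated to $[0,1]$. If $D_k\ge0$, the regret of player $k$ is $D_k(1-w_k)\le\min\{D_k,1-w_k\}=f_k(w)-w_k$. The other case is symmetric. So every $\epsilon_0$-fixed point is an $\epsilon_0$-Nash equilibrium.

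Now fix $f$ and a rational $\delta\in(0,1)$. Put $g(w)=f(w)-w$ and $\beta=\epsilon_0/2$, and define
$$A=\left\lceil\frac{48N}{\beta^2}\right\rceil,\quad M=\lceil2\lambda^2A\rceil,\quad B=\left\lceil\frac{6A}{\delta}\right\rceil,\quad P=12NB,\quad K=\left\lceil\frac{2P^2\lceil\log_2P\rceil}{\delta}\right\rceil.$$
Let $\gamma=A/B$, so that $\gamma\le\delta/6$.

The game has two kinds of players, all with actions 0 and 1. There are $K$ pairs of *coin players*. Let $\xi_j$ be the exclusive-or of the actions in pair $j$, and let $Z=\sum_j\xi_j$. There are also $N$ groups of $M$ *voters*. Let $w_k$ be the fraction of group $k$ playing 1. The coin players will make $Z$ nearly uniform modulo $P$, and each group of voters will read its own coordinate of $g(w)$ from its own range of residues.

We need two bump functions. The first is $\chi(t)=\max\{0,1-|t|/B\}$. The second is the odd function $G$ whose derivative takes the values $1,1,-1,-1,0$ at $t=0,2B,3B,4B,6B$, is linear between these points, and vanishes for $t\ge6B$. This derivative has integral zero over $[0,6B]$. So $G$ is continuously differentiable and 1-Lipschitz, and
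$$G(t)=t\ \text{ for }|t|\le2B,\qquad G(t)=0\ \text{ for }|t|\ge6B,\qquad |G|\le3B.$$
For $k=1,\dots,N$, let $\chi_k$ and $G_k$ be the $P$-periodic functions obtained by centering a copy of $\chi$ and of $G$, respectively, at each point congruent to $12Bk$ modulo $P$. The summary is
$$S=Z+A\sum_{k=1}^Ng_k(w)\chi_k(Z).$$
In each pair of coin players, one has payoff $S$ and the other has payoff $-S$. A voter in group $k$ receives $G_k(S)$ for playing 1, and 0 for playing 0.

**Lemma 9** *Raising $Z$ by one raises $S$ by an amount in $[1-\gamma,1+\gamma]$, and a voter can change $S$ by at most 1. Moreover, for every $k$,*
$$G_k(S)=G_k(Z)+A\,g_k(w)\chi_k(Z).\tag{4}$$

**Proof:** The functions $\chi_k$ have disjoint supports and are $(1/B)$-Lipschitz, and $|g_k|\le1$. So for fixed $w$, the difference $S-Z$ is a $\gamma$-Lipschitz function of $Z$. This gives the first claim. A voter changes each $g_k(w)$ by at most $(\lambda+1)/M$, and therefore changes $S$ by at most $A(\lambda+1)/M\le1$.

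If every $\chi_l(Z)$ is zero, then $S=Z$ and (4) is immediate. Otherwise $\chi_l(Z)>0$ for exactly one $l$. Since $|S-Z|\le A\le B$, both $Z$ and $S$ are within $2B$ of the same center of $G_l$. On that interval $G_l$ has slope 1, while $G_k$ and $\chi_k$ vanish for $k\ne l$. This gives (4). □

The influence is thus at most $\sigma=1+\gamma$, and all payoff functions are 1-Lipschitz. For the next three lemmas, fix a mixed strategy in which every regret is at most $(1-\delta)\sigma$. Note that $(1-\delta)\sigma\le1$. Write $\bar w=\mathbf Ew$ and $\bar g=\mathbf Eg(w)$.

**Lemma 10** *For every residue $t$, we have $|\Pr[Z\equiv t \pmod P]-1/P|\le P^{-2}$.*

**Proof:** Let $q_j=\Pr[\xi_j=1]$. With the strategies outside pair $j$ held fixed, $\mathbf ES$ is an affine function of $q_j$. Its slope is at least $1-\gamma$ by Lemma 9. Either member of the pair can replace $q_j$ by $1-q_j$, by exchanging the probabilities of its two actions. The two members have opposite payoffs, so one of them gains at least $(1-\gamma)|1-2q_j|$ by doing so. Hence
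$$|1-2q_j|\le\frac{(1-\delta)(1+\gamma)}{1-\gamma}\le(1-\delta)\left(1+\frac{2\delta}5\right)\le1-\frac\delta2.$$
It follows that $4q_j(1-q_j)\ge\delta/2$.

Let $\omega=e^{2\pi\sqrt{-1}\,r/P}$ for an integer $0<r<P$. Since $\sin(\pi r/P)\ge2/P$,
$$|\mathbf E\,\omega^{\xi_j}|^2=1-4q_j(1-q_j)\sin^2(\pi r/P)\le1-2\delta/P^2.$$
The $\xi_j$ are independent, so $|\mathbf E\,\omega^Z|\le e^{-\delta K/P^2}\le P^{-2}$. Fourier inversion modulo $P$ gives the lemma. □

This is the only place where we need the regret to be below the threshold. From here on the incentives are large.

**Lemma 11** *For every $k$, we have $|\bar g_k|<\beta$.*

**Proof:** Summed over the integers in one period, $G_k$ gives 0 because $G$ is odd, and $\chi_k$ gives $B$. So for fixed $w$, the right side of (4) has average $Ag_k(w)/(12N)$ over the $P$ residues of $Z$. Its absolute value is at most $3B+A\le P$. Since $Z$ and $w$ are independent, Lemma 10 gives
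$$\left|\mathbf EG_k(S)-\frac{A\bar g_k}{12N}\right|\le P\cdot P^{-2}\cdot P=1.$$
Let $\Delta_i$ be the expected payoff of action 1 for a voter $i$ in group $k$. Fixing this voter's action changes $S$ by at most 1, so
$$\left|\Delta_i-\frac{A\bar g_k}{12N}\right|\le2.$$

Suppose $\bar g_k\ge\beta$. Then every voter in group $k$ has $\Delta_i\ge4/\beta-2\ge2/\beta$. The regret of such a voter is $\Delta_i\Pr[x_i=0]$, which is at most 1, so $\Pr[x_i=0]\le\beta/2$. Hence $\bar w_k\ge1-\beta/2$. But then $\bar g_k=\mathbf Ef_k(w)-\bar w_k\le\beta/2$, a contradiction.

Similarly, $\bar g_k\le-\beta$ forces $\Pr[x_i=1]\le\beta/2$ throughout the group. Then $\bar w_k\le\beta/2$ and $\bar g_k\ge-\beta/2$, again a contradiction. □

**Lemma 12** *The point $\bar w$ is an $\epsilon_0$-fixed point of $f$.*

**Proof:** Each $w_k$ is an average of $M$ independent bits, so its variance is at most $1/(4M)$. Hence $\mathbf E\|w-\bar w\|_\infty\le\sqrt{N/(4M)}\le\beta/\lambda$. For every $k$, Lemma 11 now gives
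$$|f_k(\bar w)-\bar w_k|\le|\bar g_k|+|f_k(\bar w)-\mathbf Ef_k(w)|\le2\beta=\epsilon_0.\qquad\square$$

We arrive at our second main result.

**Theorem 13** *Fix a rational $\delta\in(0,1)$. Consider the problem of finding a $(1-\delta)\tau\rho$-Nash equilibrium in $n$-player, two-action $(\tau,\rho)$-summarization games with $\tau\le2/n$ and $\rho=1/2$.*

*(a) If $\mathcal S$ and the payoff functions are given by Boolean circuits, the problem is PPAD-hard. It remains so with $n^{-1/4}$ in place of $\delta$.*

*(b) If they are given as black boxes, any randomized algorithm that succeeds with probability at least $1/2$ needs $2^{\Omega(n^{1/5})}$ evaluations of $\mathcal S$.*

**Proof:** The game above has
$$2K+NM=O\big(N^4\delta^{-3}\log(2N/\delta)\big)$$
players. We can reach any larger $n$ by adding players with no influence and constant payoffs. The summary lies in $[-A,K+A]$, and $n\ge2K\ge\max\{K+2A,3B\}$. So (1) applies with $s_0=-A$ and $R=n$, giving $\tau=\sigma/n\le2/n$ and $\rho=1/2$.

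A $(1-\delta)\tau\rho$-Nash equilibrium of the rescaled game has regret at most $(1-\delta)\sigma$ in the original units. By Lemma 12 it yields an $\epsilon_0$-fixed point, which is obtained by averaging the voters' probabilities. An evaluation of $\mathcal S$ needs one evaluation of $f$. The payoff functions are explicit piecewise polynomials that do not depend on $f$.

For fixed $\delta$, part (a) now follows from (B). For its second sentence, run the construction with $\delta=N^{-5}$. For large $N$ it uses fewer than $N^{20}$ players, so we may pad to $n=N^{20}$, and then $\delta=n^{-1/4}$. Part (b) follows from (A), since for fixed $\delta$ and large $n$ we may take $N=\lfloor n^{1/5}\rfloor$. □

The hard games have constant $\rho$ and influence of order $1/n$, the same order as in voting. Even in this regime, therefore, the constant 1 of Theorem 1 is optimal. Two finer questions remain open. We do not know whether error exactly $\tau\rho$, with no slack, can be reached in polynomial time. Also, our hard games use a nonlinear $\mathcal S$, so we do not determine the best constant for mixed equilibria when $\mathcal S$ is linear.
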